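\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\kk}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\End}{\op{End}}
\newcommand{\PHom}{\op{PHom}}
\newcommand{\IHom}{\op{IHom}}
\newcommand{\rep}{\op{rep}}
\newcommand{\GL}{\op{GL}}
\newcommand{\Mat}{\op{Mat}}
\newcommand{\coker}{\op{coker}}
\newcommand{\im}{\op{im}}
\newcommand{\rad}{\op{rad}}
\newcommand{\dv}{\underline{\dim}}
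\newcommand{\cd}{\check\delta}
\newcommand{\wt}{\widetilde}

\title[Saturation and the generic pairing conjecture]
{Saturation of General Presentations and the Generic Pairing Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fei's generic pairing conjecture identifies the dimension of Hom between
general representations of a Jacobian algebra with a value of a tropical
$F$-polynomial. We deduce this equality from a smoothness property of
representation schemes. We establish the property for finite-dimensional
tensor algebras over representation-finite algebras, which extends the
Derksen--Weyman saturation theorem, and for the triangle product of any
acyclic quiver with a Dynkin quiver of type $A_\ell$, $\ell\leq4$. The
conjecture follows for all seeds of the Grassmannians $\op{Gr}(k,n)$ with
$k\leq5$, for their positroids, and for the simply-laced Hernandez--Leclerc
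quivers of level at most four. Both weights are arbitrary. For every
Jacobi-finite quiver with potential without loops or two-cycles, we also
show that the tropical Auslander--Reiten map is a homeomorphism.
\end{abstract}
\maketitle

\section*{Introduction}

We compare two pairings between the \emph{weights} and the
\emph{coweights} of a finite-dimensional algebra $J$. Let $M$ be the
cokernel of a general projective presentation of weight $\delta$, and let
$N$ be the kernel of a general injective presentation of coweight $\cd$
\cite{DF15}. The homological pairing is
$\hom(\delta,\cd)=\dim\Hom_J(M,N)$. The tropical pairing can be read from
either module:
\[
 f_{\cd}(\delta)=\max_{L\hookrightarrow N}\delta(\dv L),\qquad
 \check f_\delta(\cd)=\max_{M\twoheadrightarrow L}\cd(\dv L).
\]
Fei's \emph{generic pairing conjecture} \cite[Section~6]{FeiT23} predicts
that, for a finite-dimensional Jacobian algebra,
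\begin{equation}\label{eq:pairing}
 f_{\cd}(\delta)=\hom(\delta,\cd)=\check f_\delta(\cd).
\end{equation}
Equality of the outer terms is Fock--Goncharov duality for generic cluster
characters. Equality with the middle term says that Newton polytopes
compute generic Hom. In \cite[Section~4.2]{Fei26}, each pairing is shown to
have an Auslander--Reiten symmetry, the tropical one under an additional
hypothesis. The two pairings, and the two symmetries, are not identified
there.

The difficulty is \emph{saturation}. By a theorem of Crawley-Boevey
\cite{CB96}, extended to all algebras by Fei \cite[Theorem~3.6]{FeiT23}, the
first equality in \eqref{eq:pairing} holds after $\delta$ is replaced by a
suitable multiple. What has to be proved is therefore
\begin{equation}\label{eq:saturation}
 \hom(m\delta,n\cd)=mn\hom(\delta,\cd)\qquad(m,n\geq1).
\end{equation}
For path algebras, this rests on Schofield's analysis of general
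representations \cite{Sch92}. It contains the saturation theorem of
Derksen--Weyman, and with it the saturation of Littlewood--Richardson
coefficients \cite{DW00}. By mutation one obtains \eqref{eq:pairing} for
mutation-acyclic quivers, and for pairs in which one member is reachable
\cite[Section~6]{FeiT23}. It also holds when all weights are tame, since a
general presentation of $m\delta$ then splits into $m$ general
presentations of $\delta$ \cite{DF15,AI24}. Related recent comparisons with
poles of $R$-matrices concern reachable objects \cite{CFM26} or pairs with
a rigid member \cite{Dro26}.

We prove \eqref{eq:pairing} and \eqref{eq:saturation} for large classes of
wild algebras with relations. Neither weight is assumed to be reachable,
rigid, or tame. Theorem~\ref{thm:criterion} reduces the problem to the
following question, in which no presentations occur. If $L$ is a
sufficiently general smooth point of a representation scheme of $J$, is
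$L^{\oplus m}$ again a smooth point? When the answer is positive, we call
$J$ \emph{stably smooth}. The reduction follows Schofield in studying the
image of a general homomorphism. His count uses the Euler form of a
hereditary algebra, and we replace it by a comparison of tangent spaces.

\subsection*{Tensor algebras}
A path algebra is a tensor algebra over a semisimple algebra.
Theorem~\ref{thm:tensor} shows that saturation survives when the semisimple
algebra is replaced by any \emph{representation-finite} algebra. The
bimodule is arbitrary, provided the tensor algebra is finite-dimensional.
This covers the algebras attached by Geiss--Leclerc--Schr\"oer to
symmetrizable Cartan matrices \cite{GLS17}, and every finite-dimensional
Jacobian algebra having a cut with representation-finite truncation. The
proof uses a stratification by vector bundles over orbits, of the kind that
describes Lusztig's nilpotent varieties in Dynkin type \cite{Lus91}.

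\subsection*{Triangle products and Grassmannians}
Theorem~\ref{thm:triangle} proves stable smoothness for Keller's triangle
product $Q\boxtimes\Delta$ \cite{Kel13}, where $Q$ is any acyclic quiver and
$\Delta$ has type $A_\ell$ with $\ell\leq4$. We regard a module as the tail
of a graded module over two preprojective algebras, using the viewpoint of
noncommutative projective geometry \cite{Min12}. The preprojective algebra
of $\Delta$ is representation-finite, and the preprojective relation of $Q$
turns out to be unobstructed in large degrees.

Saturation is preserved by mutation and by deletion of vertices. This gives
our main result on Jacobian algebras, Theorem~\ref{thm:main}. In
particular, the generic pairing conjecture holds in every seed of
$\op{Gr}(k,n)$ for $k\leq5$ and all $n$
(Corollary~\ref{cor:grassmannian}). For $3\leq k\leq5$, all but finitely
many of these quivers are neither mutation-finite nor mutation-acyclic.

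\subsection*{Arbitrary Jacobian algebras}
We do not prove the conjecture in general. The smallest Grassmannian not
covered is $\op{Gr}(6,12)$. Two results do hold beyond the classes above.
Proposition~\ref{prop:AR} removes the homeomorphism hypothesis from the
tropical Auslander--Reiten formulas of \cite[Section~4.2]{Fei26}.
Proposition~\ref{prop:quadratic} shows that the first obstruction to stable
smoothness vanishes for every finite-dimensional Jacobian algebra. This is
the obstruction present in the standard counterexample to saturation.

\subsection*{Organization}
Section~\ref{sec:criterion} derives saturation from stable smoothness.
Tensor algebras are treated in Section~\ref{sec:tensor}, and triangle
products in Section~\ref{sec:triangle}. Section~\ref{sec:jacobian} contains
the applications to quivers with potential and the two general results.

\section{Saturation and smoothness of representation schemes}
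\label{sec:criterion}

Throughout, $J$ is a basic finite-dimensional $\kk$-algebra with a complete
set of primitive orthogonal idempotents $e_i$. Modules are right modules,
and $P_i,I_i,S_i$ denote the indecomposable projectives, injectives, and
simples. For a nonnegative integer vector $\beta$, put
$P(\beta)=\bigoplus_iP_i^{\oplus\beta_i}$, and define $I(\beta)$ likewise.
For integer vectors $\delta,\cd$, the \emph{presentation spaces} are
\[
 \PHom(\delta)=\Hom_J\bigl(P([-\delta]_+),P([\delta]_+)\bigr),\qquad
 \IHom(\cd)=\Hom_J\bigl(I([\cd]_+),I([-\cd]_+)\bigr),
\]
where $[\,\cdot\,]_+$ is the coordinatewise positive part. We write
$\hom(M,N)=\dim\Hom_J(M,N)$. Replacing $M$ by $\delta$ in this symbol means
taking the minimum over all $M=\coker d$ with $d\in\PHom(\delta)$.
Replacing $N$ by $\cd$ means taking the minimum over all $N=\ker g$ with
$g\in\IHom(\cd)$. The minima are attained on dense open sets.

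The \emph{tropical $F$-polynomials} are
\[
 f_N(\delta)=\max_{L\hookrightarrow N}\delta(\dv L),\qquad
 \check f_M(\cd)=\max_{M\twoheadrightarrow L}\cd(\dv L).
\]
The functions $f_{\ker g}$ and $\check f_{\coker d}$ are independent of $g$
and $d$ on dense open sets. We denote them there by $f_{\cd}$ and
$\check f_\delta$. We use \cite[Theorem~3.6]{FeiT23} in the following form:
given $M,N,\delta,\cd$, every sufficiently divisible $m\geq1$ satisfies
\begin{equation}\label{eq:asymptotic}
 \hom(m\delta,N)=m\,f_N(\delta),\qquad
 \hom(M,m\cd)=m\,\check f_M(\cd).
\end{equation}
We call $J$ \emph{saturated} if \eqref{eq:saturation} holds for all
$\delta$ and $\cd$.

Let $\rep_\alpha(J)$ be the affine scheme of $J$-module structures on
$\bigoplus_i\kk^{\alpha_i}$, with its action of
$\GL_\alpha=\prod_i\GL_{\alpha_i}$. It need not be reduced, and smoothness
always refers to this scheme structure. Linearizing the relations of $J$
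gives
\begin{equation}\label{eq:tangent}
 T_{L^{\oplus m}}\rep_{m\alpha}(J)=T_L\rep_\alpha(J)\otimes\Mat_m(\kk).
\end{equation}
We call $J$ \emph{stably smooth} if, for every $\alpha$, each nonempty
smooth open subscheme of $\rep_\alpha(J)$ contains a point $L$ such that
$\rep_{m\alpha}(J)$ is smooth at $L^{\oplus m}$ for all $m\geq1$.
Generically nonreduced components impose no condition.

\begin{theorem}[Smoothness criterion]\label{thm:criterion}
A stably smooth algebra is saturated and satisfies \eqref{eq:pairing} for
all $\delta$ and $\cd$.
\end{theorem}

\begin{corollary}\label{cor:semi}
Let $J$ be saturated, and let $N$ be the kernel of a general element of
$\IHom(\cd)$.

\textup{(a)} The convex hull of the submodule dimension vectors of a
general kernel of coweight $m\cd$ is the $m$-fold dilate of that of $N$.

\textup{(b)} Suppose that $\delta(\dv N)=0$ and that $\delta(\dv L)\leq0$
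for all submodules $L\subseteq N$. Then $\det\Hom_J(d,N)\neq0$ for some
$d\in\PHom(\delta)$.
\end{corollary}

By (b), semistability of $N$ is detected by a semi-invariant of weight
$\delta$ itself, and no multiple of $\delta$ is needed. For path algebras
this is the saturation theorem of \cite{DW00}.

\subsection{Homogeneity and the pairing}

\begin{lemma}\label{lem:homogeneous}
If $\hom(m\delta,m\cd)\geq m^2\hom(\delta,\cd)$ for all $\delta,\cd$ and
$m\geq1$, then $J$ is saturated. Every saturated algebra satisfies
\eqref{eq:pairing}.
\end{lemma}

\begin{proof}
Direct sums of presentations give
$\hom(m\delta,n\cd)\leq mn\hom(\delta,\cd)$. The reverse inequality follows
from
\[
 m^2n^2\hom(\delta,\cd)\leq\hom(mn\delta,mn\cd)\leq mn\hom(m\delta,n\cd).
\]

Now let $J$ be saturated. Since $\kk$ is uncountable, there is
$g\in\IHom(\cd)$ whose kernel $N$ satisfies $f_N=f_{\cd}$ and
$\hom(m\delta,N)=\hom(m\delta,\cd)$ for all $m$ simultaneously. For $m$ as
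in \eqref{eq:asymptotic},
\[
 m\,f_{\cd}(\delta)=\hom(m\delta,\cd)=m\hom(\delta,\cd).
\]
The second equality in \eqref{eq:pairing} is dual.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:semi}]
By Lemma~\ref{lem:homogeneous}, the support functions $f_{m\cd}$ and
$mf_{\cd}$ agree on integer vectors. This proves (a). In (b), we have
$\hom(\delta,N)=f_N(\delta)=0$. For general $d$, the map $\Hom_J(d,N)$ is
thus an injection between spaces of equal dimension.
\end{proof}

\subsection{The image of a general homomorphism}
Fix $\delta$ and $\cd$, and abbreviate $P^\pm=P([\pm\delta]_+)$ and
$I^\pm=I([\pm\cd]_+)$. Put $\mathbb V=\PHom(\delta)\times\IHom(\cd)$, and
consider the scheme
\[
 \mathcal X=\{(d,g,u)\in\mathbb V\times\Hom_J(P^+,I^+):ud=0,\ gu=0\}.
\]
Its fibre over $(d,g)$ is $\Hom_J(\coker d,\ker g)$. Let
$\mathcal X_\alpha\subseteq\mathcal X$ be the locally closed subscheme,
defined by minors, on which $u:P^+e_i\to I^+e_i$ has rank $\alpha_i$ for
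each $i$. The kernel, image, and cokernel of $u$ are vector bundles on
$\mathcal X_\alpha$. Choosing bases of the spaces $(\im u)e_i$ defines a
principal $\GL_\alpha$-bundle
$\widehat{\mathcal X}_\alpha\to\mathcal X_\alpha$.

\begin{lemma}\label{lem:image}
The morphism $\widehat{\mathcal X}_\alpha\to\rep_\alpha(J)$ that records
the module $\im u$ is smooth.
\end{lemma}

\begin{proof}
Over any base scheme, a point of $\widehat{\mathcal X}_\alpha$ consists of
a point $L$ of $\rep_\alpha(J)$, a surjection $p:P^+\to L$, a fibrewise
injection $\iota:L\to I^+$, and two homomorphisms
\[
 d:P^-\longrightarrow\ker p,\qquad g:\coker\iota\longrightarrow I^-.
\]
For a locally free family of modules $K$, the spaces $\Hom_J(P_i,K)=Ke_i$
and $\Hom_J(K,I_i)=(Ke_i)^*$ form vector bundles. Hence the pairs
$(p,\iota)$ form an open subscheme of a vector bundle over
$\rep_\alpha(J)$, and the pairs $(d,g)$ form a vector bundle over that
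subscheme.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Put $h=\hom(\delta,\cd)$. Over a dense open subset of $\mathbb V$, the
linear equations on $u$ have constant rank, so $\mathcal X$ restricts to a
vector bundle of rank $h$. Let $\alpha$ be the rank vector of $u$ at the
generic point of this bundle, and let $\mathcal X^\circ$ be the open subset
of the bundle on which $\alpha$ is attained. Since $\mathcal X^\circ$ is
reduced, the minors of size $\alpha_i+1$ vanish on it. Thus
$\mathcal X^\circ$ is a smooth open subscheme of $\mathcal X_\alpha$.

By Lemma~\ref{lem:image}, the modules $\im u$ arising from
$\mathcal X^\circ$ form a nonempty smooth open subscheme of
$\rep_\alpha(J)$. Stable smoothness provides a point
$x=(d,g,u)\in\mathcal X^\circ$ such that $(\im u)^{\oplus m}$ is a smooth
point of $\rep_{m\alpha}(J)$ for every $m$.

Let $\mathbb V^{(m)}$ and $\mathcal X^{(m)}$ be the spaces attached to
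$(m\delta,m\cd)$. Applying Lemma~\ref{lem:image} to them, we see that
$\mathcal X^{(m)}_{m\alpha}$ is smooth at $x^{\oplus m}$. The tangent space
$T_x\mathcal X_\alpha$ consists of the triples $(\dot d,\dot g,\dot u)$
satisfying
\[
 \dot ud+u\dot d=0,\qquad \dot gu+g\dot u=0,\qquad
 \dot u(\ker u)\subseteq\im u.
\]
At $x^{\oplus m}$, the same conditions are imposed separately on each of
the $m^2$ matrix blocks. The differential of
$\mathcal X^{(m)}_{m\alpha}\to\mathbb V^{(m)}$ at $x^{\oplus m}$ is
therefore the direct sum of $m^2$ copies of the map
$T_x\mathcal X_\alpha\to\mathbb V$. The latter map is surjective with
kernel of dimension $h$.

It follows that $\mathcal X^{(m)}_{m\alpha}\to\mathbb V^{(m)}$ is smooth of
relative dimension $m^2h$ near $x^{\oplus m}$. A smooth morphism is open,
so the general fibre of $\mathcal X^{(m)}\to\mathbb V^{(m)}$ has dimension
at least $m^2h$. We conclude by Lemma~\ref{lem:homogeneous}.
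\end{proof}

\subsection{Exterior relations: failure of saturation}\label{subsec:exterior}
Some hypothesis on $J$ is needed. The following example is based on the
classical space of skew-symmetric $3\times3$ matrices; compare
\cite{FeiT23,AI24}. Take three arrows $x_i:1\to2$ and three arrows
$y_i:2\to3$, with relations $x_iy_j+x_jy_i=0$. Let $\delta=(1,-1,0)$ and
$\cd=(0,0,1)$. A presentation of weight $m\delta$ is a triple of
$m\times m$ matrices, and $\hom(m\delta,\cd)$ is the generic corank of
\[
 \begin{pmatrix}0&X_3&-X_2\\-X_3&0&X_1\\X_2&-X_1&0\end{pmatrix}.
\]
After normalizing $X_3=\mathrm{Id}$, this is the corank of $[X_1,X_2]$.
Hence $\hom(\delta,\cd)=1$, whereas $\hom(2\delta,\cd)=0$.

The general image $L$ has dimension vector $(1,2,1)$ and moves in a smooth
two-parameter family. In a deformation of $L^{\oplus2}$ the two parameters
become matrices, which must satisfy the quadratic equation $[X_1,X_2]=0$.
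Thus $L^{\oplus2}$ is a singular point. We return to this example in
Section~\ref{subsec:quadratic}.

\section{Tensor algebras over representation-finite algebras}
\label{sec:tensor}

For a bimodule $Y$ over an algebra $A$, we write
$T_A(Y)=\bigoplus_{n\geq0}Y^{\otimes_An}$.

\begin{theorem}[Saturation for tensor algebras]\label{thm:tensor}
Let $A$ be a basic representation-finite algebra, and let $Y$ be an
$A$-bimodule such that $J=T_A(Y)$ is finite-dimensional. Then $J$ is stably
smooth. In particular, it satisfies \eqref{eq:pairing} and
\eqref{eq:saturation}.
\end{theorem}

\begin{proof}
A $J$-module is an $A$-module $U$ together with an arbitrary homomorphism
$U\otimes_AY\to U$. For $U$ of dimension vector $\alpha$, let
$\mathcal O_U\subseteq\rep_\alpha(J)$ be the set of modules whose
restriction to $A$ is isomorphic to $U$. It is a vector bundle over the
orbit of $U$. Hence it is irreducible and locally closed, and
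\[
 \dim\mathcal O_U=\dim\GL_\alpha-\dim\End_A(U)+\dim\Hom_A(U\otimes_AY,U).
\]
Each term is quadratic under direct sums, so
$\dim\mathcal O_{U^{\oplus m}}=m^2\dim\mathcal O_U$.

There are finitely many strata $\mathcal O_U$ in $\rep_\alpha(J)$. Every
irreducible component is therefore the closure of one stratum. A nonempty
smooth open subscheme meets the dense stratum $\mathcal O_U$ of some
component, say in a point $L$. Then
$\dim T_L\rep_\alpha(J)=\dim\mathcal O_U$. Since
$L^{\oplus m}\in\mathcal O_{U^{\oplus m}}$, formula \eqref{eq:tangent}
gives
\[
 \dim_{L^{\oplus m}}\rep_{m\alpha}(J)\geq m^2\dim\mathcal O_U
 =\dim T_{L^{\oplus m}}\rep_{m\alpha}(J).
\]
Thus $L^{\oplus m}$ is a smooth point.
\end{proof}

A \emph{cut} of a quiver with potential $(Q,W)$ is a set $C$ of arrows such
that every cycle occurring in $W$ passes through $C$ exactly once. Its
\emph{truncation} is the quotient of the completed Jacobian algebra by the
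arrows in $C$.

\begin{corollary}\label{cor:tensor}
The following algebras are stably smooth.

\textup{(a)} The algebras $A\otimes\kk Q$, with $A$ basic
representation-finite and $Q$ acyclic.

\textup{(b)} The Geiss--Leclerc--Schr\"oer algebras of symmetrizable Cartan
matrices.

\textup{(c)} Finite-dimensional Jacobian algebras having a cut with
representation-finite truncation.
\end{corollary}

\begin{proof}
The algebra in (a) is a tensor algebra over $A^{Q_0}$. Those in (b) are
tensor algebras over products of truncated polynomial rings
\cite[Section~6]{GLS17}. In (c), give the arrows of $C$ degree one and all
other arrows degree zero. The cyclic derivatives of $W$ are homogeneous of
degree zero or one. Hence the Jacobian algebra is the tensor algebra of its
degree-one part over its degree-zero part, and the latter is the
truncation.
\end{proof}

A \emph{triangular extension} of two quivers with potential is obtained
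from their disjoint union by adding any arrows from the first quiver to the
second. Its potential is the sum of the two potentials.

\begin{lemma}\label{lem:triangular}
If two quivers with potential have stably smooth Jacobian algebras
$J_1,J_2$, then the Jacobian algebra of any triangular extension is stably
smooth.
\end{lemma}

\begin{proof}
A path contains at most one new arrow, so the algebra is
finite-dimensional. The new arrows occur in no relation. Each
representation scheme is therefore a product of $\rep_{\alpha'}(J_1)$,
$\rep_{\alpha''}(J_2)$, and an affine space, compatibly with direct sums.
\end{proof}

\section{Triangle products}\label{sec:triangle}

Let $Q$ be a finite acyclic quiver and $\Delta$ a Dynkin quiver. The
\emph{triangle product} $Q\boxtimes\Delta$ has vertex set
$Q_0\times\Delta_0$. It has arrows $(a,i)$ for $a\in Q_1$, $i\in\Delta_0$,
arrows $(v,b)$ for $v\in Q_0$, $b\in\Delta_1$, and an arrow
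$\rho_{ab}:(w,j)\to(v,i)$ for each pair of arrows $a:v\to w$ and
$b:i\to j$. Writing paths from left to right, we give it the potential
\[
 W=\sum_{a,b}\bigl((a,i)(w,b)-(v,b)(a,j)\bigr)\rho_{ab}.
\]
Put $H=\kk Q$ and $\Theta=\Ext^1_H(H^*,H)$. The tensor algebra
$\Pi=T_H(\Theta)$ is the \emph{preprojective algebra} of $Q$, with the
original arrows in degree zero and the reversed arrows in degree one
\cite{Rin98}. Let $\Lambda$ be the preprojective algebra of $\Delta$,
graded in the same way.

By \cite[Theorems~6.10 and 6.12]{Kel11}, the Jacobian algebra $J$ of
$(Q\boxtimes\Delta,W)$ is the tensor algebra of $\Ext^2_A(A^*,A)$ over
$A=H\otimes\kk\Delta$. The K\"unneth formula gives
\begin{equation}\label{eq:segre}
 J=\bigoplus_{d\geq0}\Pi_d\otimes\Lambda_d.
\end{equation}
This algebra is finite-dimensional because $\Lambda$ is.

\begin{theorem}[Saturation for triangle products]\label{thm:triangle}
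If $\Delta$ has type $A_\ell$ with $\ell\leq4$, then $J$ is stably smooth
for every acyclic quiver $Q$.
\end{theorem}

The hypothesis is used only through the representation-finiteness of
$\Lambda$, due to Dlab--Ringel; see \cite[Section~3]{GLS05}. We prove the
theorem by extending tangent vectors to jets. Two elementary facts will be
needed.

\begin{lemma}\label{lem:elementary}
\textup{(a)} A scheme of finite type over $\kk$ is smooth at a point if
every tangent vector at that point extends to a $\kk[t]/(t^r)$-valued
point for every $r$.

\textup{(b)} A system of linear equations, each involving finitely many
unknowns, is solvable if all its finite subsystems are solvable.
\end{lemma}

\begin{proof}
For (a), write the completed local ring as
$\kk[[z_1,\ldots,z_s]]/\mathfrak a$ with $s$ minimal. The lowest
homogeneous part of a nonzero element of $\mathfrak a$ would vanish on
every tangent vector, so $\mathfrak a=0$. In (b), the right-hand sides
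define a linear functional on the span of the left-hand sides. Any
extension of this functional to the span of the unknowns is a solution.
\end{proof}

\subsection{Modules as tails}
We enlarge $Q$ by a new source with two arrows to each old vertex. This
does not change the representation schemes for dimension vectors supported
on the old vertices. We keep the notation $Q,H,\Pi,J$ for the enlarged
objects, and we need to check stable smoothness only for those dimension
vectors. The quiver $Q$ is now connected and not Dynkin.

Let $\mathcal F$ be the category of finite-dimensional $H$-modules without
preinjective summands. It is closed under submodules and extensions. The
simple module at an old vertex embeds in an indecomposable Kronecker module
with self-extensions, so it belongs to $\mathcal F$. Consequently,
$\mathcal F$ contains every module supported on the old vertices.

The right exact functor $\Phi=-\otimes_H\Theta$ is the inverse
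Auslander--Reiten translation of $H$. It preserves $\mathcal F$, and on
$\mathcal F$ it agrees with an autoequivalence of $D^b(H)$. On
$\mathcal F$ it is therefore fully faithful, is bijective on $\Ext^1$, and
preserves and reflects short exact sequences. For every finite-dimensional
module $X$, we have $\Phi^nX\in\mathcal F$ when $n\gg0$.

Let $U$ be a finite-dimensional $J$-module whose restriction to $H$ lies in
$\mathcal F$. We set
\[
 \wt U=\bigoplus_{n\geq0}\wt U_n,\qquad
 \wt U_n=U\otimes_H\Pi_n=\Phi^nU.
\]
This is a graded $\Pi$-module. An element $\lambda\in\Lambda_d$ defines a
map $\wt U_n\to\wt U_{n-d}$ by
\[
 u\otimes pp'\longmapsto u(p\otimes\lambda)\otimes p'
 \qquad(p\in\Pi_d,\ p'\in\Pi_{n-d}),
\]
and acts by zero when $n<d$. By \eqref{eq:segre}, this is an action of
$\Lambda$. It commutes with $H$ in all degrees and with $\Pi$ in all large
degrees. In the rest of this section, graded $\Lambda$-modules follow the
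convention that $\Lambda_d$ lowers degrees by $d$.

By a \emph{tail} we mean a sequence of finite-dimensional spaces $D_n$,
given for $n\gg0$, with commuting actions of $\Pi$ and $\Lambda$ of these
degrees. Morphisms of tails, and equalities between them, are considered
only for $n\gg0$.

\begin{lemma}\label{lem:tails}
The functor $U\mapsto\wt U$ to tails is fully faithful. It preserves and
reflects short exact sequences, and its essential image is closed under
extensions.
\end{lemma}

\begin{proof}
A $\Pi$-linear map $\wt U'\to\wt U''$ in large degrees is the sequence
$(\Phi^n\varphi)_n$ for a unique $H$-linear map $\varphi$. Since $\Phi$ is
faithful on $\mathcal F$, this sequence commutes with $\Lambda$ if and only
if $\varphi$ is $J$-linear. The assertions about exactness are inherited
from $\Phi$.

Let $D$ be an extension of $\wt U''$ by $\wt U'$, and fix $n\gg0$.
Bijectivity on $\Ext^1$ gives $D_n\simeq\Phi^nU$ for some
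$U\in\mathcal F$. By the five lemma, the multiplication maps
$\Phi D_j\to D_{j+1}$ are isomorphisms for $j\geq n$. We may thus identify
$D_j$ with $\Phi^jU$ in these degrees.

The action $D_{n+d}\to D_n$ of $\lambda\in\Lambda_d$ equals
$\Phi^n\theta_\lambda$ for a unique $\theta_\lambda:\Phi^dU\to U$. Because
$\lambda$ commutes with $\Pi$, it acts on $D_{j+d}$ by
$\Phi^j\theta_\lambda$ for all $j\geq n$. Faithfulness then gives
$\theta_{\lambda\lambda'}=\theta_{\lambda'}\circ\Phi^{d'}\theta_\lambda$
for $\lambda'\in\Lambda_{d'}$. Hence
$u(p\otimes\lambda)=\theta_\lambda(u\otimes p)$ makes $U$ a $J$-module with
tail $D$.
\end{proof}

\subsection{Lifting the preprojective relation}
Let $\overline Q$ be the double of $Q$, with arrow involution
$a\mapsto a^*$. Put $\varepsilon(a)=1$ on the original arrows and
$\varepsilon(a)=-1$ on the reversed ones. Let $\mathcal E$ be the graded
algebra whose homogeneous elements are the homogeneous endomorphisms of
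$\wt U$ that are defined and $\Lambda$-linear in large degrees. Two of them
are identified if they agree in large degrees.

An \emph{arrow tuple} is a collection $y=(y_a)_{a\in\overline Q_1}$ in
$\mathcal E$ such that, for $a:v\to w$, the map $y_a$ goes from $\wt Ue_v$
to $\wt Ue_w$ and has degree $\deg a$. Put
\[
 \mu(y)_v=\sum_{a\text{ starting at }v}\varepsilon(a)\,y_{a^*}\circ y_a.
\]
The action of $\Pi$ on $\wt U$ is an arrow tuple $x$ with $\mu(x)=0$.

\begin{proposition}\label{prop:submersion}
Let $z_v\in\mathcal E$ be a degree-one endomorphism of $\wt Ue_v$ for each
$v\in Q_0$. There is an arrow tuple $y$ such that
\begin{equation}\label{eq:linearized}
 \sum_{a\text{ starting at }v}\varepsilon(a)
 \bigl(x_{a^*}\circ y_a+y_{a^*}\circ x_a\bigr)=z_v\qquad(v\in Q_0).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Multiplicity spaces.}
A finite-dimensional indecomposable graded $\Lambda$-module stays
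indecomposable when its grading is forgotten, and its grading is unique up
to isomorphism and shift \cite{GG82}. There are thus finitely many such
modules $M$ up to shift. Let $G$ be their direct sum, and put
$\Gamma=\End_\Lambda(G)$.

The module $\wt Ue_v$ is the union of its finite-dimensional graded
submodules. Hence $\Hom_\Lambda(G,\wt Ue_v)$ is a filtered union of
projective $\Gamma$-modules. It is flat, and therefore projective, because
$\Gamma$ is finite-dimensional. We decompose it as a graded projective
module and tensor with $G$. This gives
\[
 \wt Ue_v\simeq\bigoplus_MV_{M,v}\otimes M,
\]
where each $V_{M,v}$ is a graded vector space with finite-dimensional
components. Put $V_M=\bigoplus_vV_{M,v}$. Restricting endomorphisms to the
summands in large degrees, we obtain
\begin{equation}\label{eq:germs}
 \mathcal E=\bigoplus_{M,M'}
 \mathcal L(V_M,V_{M'})\otimes\Hom_\Lambda(M,M').
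\end{equation}
Here $\mathcal L$ denotes the graded space of linear maps considered in
large degrees. Replacing $\Hom_\Lambda$ by the radical defines a nilpotent
graded ideal $\mathfrak r\subseteq\mathcal E$, with
$\mathcal E/\mathfrak r=\prod_M\mathcal L(V_M,V_M)$. In particular, the
tuple $x$ acts on each $V_M$ in large degrees.

\smallskip\noindent\emph{Generation.}
We claim that, for $n\gg0$, the space $(V_{M,v})_n$ is spanned by the
images of the arrows of $\overline Q$ ending at $v$. Let $K_n$ be the
$H$-module of $\Lambda$-linear maps $M\to\wt U$ of degree $n$. A graded
projective presentation of $M$ expresses $K_n$ as the kernel of a map $g_n$
in $\mathcal F$, and $g_{n+1}=\Phi g_n$ for $n\gg0$. Right exactness gives
$\coker g_{n+1}=\Phi\coker g_n$, so $\coker g_n\in\mathcal F$ for
$n\gg0$. The kernel and image of $g_n$ also lie in $\mathcal F$. Exactness
of $\Phi$ on $\mathcal F$ now shows that $\Phi K_n\to K_{n+1}$ is an
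isomorphism. Thus $K_{n+1}=K_n\Pi_1$ for $n\gg0$. The claim follows, since
$(V_M)_n$ is the quotient of $K_n$ by the radical maps.

\smallskip\noindent\emph{Solution of the equations.}
Since $\mathfrak r$ is nilpotent, it suffices to solve
\eqref{eq:linearized} on each layer $\mathfrak r^j/\mathfrak r^{j+1}$. By
\eqref{eq:germs}, such a layer is a finite direct sum of shifts of the
bimodules $\mathcal L(V_M,V_{M'})$. We may therefore assume that $z_v$ and
the unknowns $y_a$ are linear maps from $V_M$ to a shift of $V_{M'}$.

Order the vertices so that every arrow of $Q$ increases, and order the
pairs $(n,v)$ lexicographically. Every arrow of $\overline Q$ then
strictly increases the position $(n,v)$. Consider the restriction of
\eqref{eq:linearized} to $(V_{M,v})_n$. The terms $y_{a^*}\circ x_a$
involve only values of $y$ at later positions. The terms
$x_{a^*}\circ y_a$ involve only its values at $(n,v)$. By the generation
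claim for $V_{M'}$, the signed sum of the latter terms can be made equal to
any prescribed map, provided $n\geq n_0$ for a fixed $n_0$.

Any finite set of these equations with $n\geq n_0$ can therefore be solved
by descending induction on the position. Lemma~\ref{lem:elementary}(b)
gives a simultaneous solution.
\end{proof}

\subsection{General points and their multiples}

\begin{lemma}\label{lem:split}
Let $\alpha$ be supported on the old vertices. Every nonempty smooth open
subscheme $\mathcal S\subseteq\rep_\alpha(J)$ contains a point $L$ with the
following property. For every $m$, and every extension
$0\to U\to E\to U\to0$ with $U=L^{\oplus m}$, the sequences
\[
 0\longrightarrow\wt Ue_v\longrightarrow\wt Ee_v
 \longrightarrow\wt Ue_v\longrightarrow0\qquad(v\in Q_0)
\]
split as sequences of graded $\Lambda$-modules.
\end{lemma}

\begin{proof}
We may assume that $\mathcal S$ is irreducible. On $\mathcal F$, the
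dimension vector of $\Phi X$ is determined by that of $X$. For fixed $n$
and $v$, the graded $\Lambda$-modules $\wt L_{\leq n}e_v$ therefore form a
vector bundle over $\mathcal S$. Its construction commutes with base
change.

Only finitely many isomorphism classes occur in this family, so one of them
occurs on a dense open subset $\mathcal S_{n,v}$. In a local
trivialization, the family on $\mathcal S_{n,v}$ is given by a morphism to
a scheme of graded $\Lambda$-modules. This morphism factors through a
single orbit, because $\mathcal S_{n,v}$ is reduced. Every tangent vector
of $\mathcal S_{n,v}$ thus induces a split self-extension of
$\wt L_{\leq n}e_v$.

Choose $L$ in the intersection of the countably many sets
$\mathcal S_{n,v}$. Each self-extension $E$ of $L$ comes from a tangent
vector of $\mathcal S$, since $\mathcal S$ is an open subscheme of
$\rep_\alpha(J)$. Hence $\wt E_{\leq n}e_v\to\wt L_{\leq n}e_v$ has a
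section for every $n$. By Lemma~\ref{lem:elementary}(b), so does
$\wt Ee_v\to\wt Le_v$. This proves the assertion for $m=1$. The general
case follows by additivity, since
$\Ext^1_J(U,U)=\Ext^1_J(L,L)\otimes\Mat_m(\kk)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Let $L$ be as in Lemma~\ref{lem:split}, and put $U=L^{\oplus m}$ and
$R_r=\kk[t]/(t^r)$. A tangent vector at $U$ is a $J\otimes R_2$-module $E$
that is free over $R_2$, together with bases of its vertex spaces lifting
those of $U$. By Lemma~\ref{lem:split}, we can identify $\wt E$ with
$\wt U\otimes R_2$ compatibly with $\Lambda$, $t$, the grading, and the
idempotents $e_v$. The arrows of $\overline Q$ then act by a tuple
$x+tx^{(1)}$ satisfying $\mu(x+tx^{(1)})\equiv0\pmod{t^2}$.

Suppose that $x(t)=x+tx^{(1)}+\dots+t^{r-1}x^{(r-1)}$ satisfies
$\mu(x(t))\equiv-t^rz\pmod{t^{r+1}}$. If $y$ solves
\eqref{eq:linearized}, then $\mu(x(t)+t^ry)\equiv0\pmod{t^{r+1}}$. By
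Proposition~\ref{prop:submersion} and induction, for each $r\geq2$ the
space $D=\wt U\otimes R_r$ carries the structure of a tail that commutes
with $t$ and satisfies $D/t^2D=\wt E$. For fixed $r$, only finitely many
elements of $\mathcal E$ are involved, so all the required identities hold
in a common range of degrees.

The tail $D$ is filtered by $r$ copies of $\wt U$. By
Lemma~\ref{lem:tails}, it comes from a $J\otimes R_r$-module $U_r$ of
dimension $r\dim U$. The endomorphism $t^{r-1}$ of $U_r$ factors as
$U_r\twoheadrightarrow U\hookrightarrow U_r$, so $U_r$ is free over $R_r$.
The surjection $D\to\wt E$ induces an isomorphism $U_r/t^2U_r\simeq E$.
Lifting the given bases, we obtain an $R_r$-valued point of
$\rep_{m\alpha}(J)$ that extends the tangent vector.
Lemma~\ref{lem:elementary}(a) shows that $U$ is a smooth point.
\end{proof}

\begin{remark}
When $Q$ is a linearly oriented quiver of type $A$, there is a shorter
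argument. The arrows $(a,i)$ form a cut, and the modules over its
truncation are graded $\Lambda$-modules supported in a fixed interval of
degrees. Corollary~\ref{cor:tensor}(c) then applies. This case suffices for
the Grassmannians below.
\end{remark}

\section{The generic pairing for quivers with potential}
\label{sec:jacobian}

Quivers in this section have no loops. We allow mutation of a quiver with
potential at any vertex that lies on no two-cycle \cite{DWZ08}.
\emph{Restriction} means deleting a set of vertices, together with the
arrows and the terms of the potential that meet them. Both operations
preserve Jacobi-finiteness.

\begin{theorem}[Generic pairing]\label{thm:main}
Take finitely many Jacobi-finite quivers with potential, each of one of the
following two kinds:

\textup{(i)} it has a cut with representation-finite truncation;

\textup{(ii)} it is $Q\boxtimes\Delta$, with $Q$ acyclic and $\Delta$ of
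type $A_\ell$, $\ell\leq4$.

\noindent
Form an iterated triangular extension of them, and then apply any sequence
of mutations and restrictions. The resulting Jacobian algebra satisfies
\[
 \hom(m\delta,n\cd)=mn\hom(\delta,\cd),\qquad
 f_{\cd}(\delta)=\hom(\delta,\cd)=\check f_\delta(\cd)
\]
for all weights $\delta$, all coweights $\cd$, and all $m,n\geq1$.
\end{theorem}

\begin{corollary}\label{cor:grassmannian}
The generic pairing conjecture holds for the mutable quivers of the
following cluster algebras, in every seed, with the potentials obtained
from triangle products by mutation and restriction.

\textup{(a)} The Grassmannians $\op{Gr}(k,n)$ with $\min(k,n-k)\leq5$, and
their positroid varieties.

\textup{(b)} The cluster algebras of the Hernandez--Leclerc categories
$\mathscr C_\ell$ of simply-laced type, with $\ell\leq4$.
\end{corollary}

\subsection{Restriction and mutation}

\begin{lemma}\label{lem:restriction}
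If $J$ is saturated and $e$ is a sum of vertex idempotents, then $J'=J/JeJ$
is saturated.
\end{lemma}

\begin{proof}
Let $\delta,\cd$ be given on the remaining vertices. Choose an integer $c$
larger than the dimensions of the $J$-modules $P([\delta]_+)$ and
$I([\cd]_+)$. Extend both vectors by $-c$ at every deleted vertex, and call
the extensions $\delta^\flat$ and $\cd^\flat$.

In a general presentation of weight $m\delta^\flat$, the projectives at the
deleted vertices map onto $P(m[\delta]_+)eJ$. Its cokernel is therefore the
cokernel of its tensor product with $J'$. Tensoring defines a surjective
linear map $\PHom_J(m\delta^\flat)\to\PHom_{J'}(m\delta)$, so this is a
general cokernel of weight $m\delta$ over $J'$. The dual statement holds
for $n\cd^\flat$. Hence
$\hom_{J'}(m\delta,n\cd)=\hom_J(m\delta^\flat,n\cd^\flat)$ for all
$m,n\geq1$.
\end{proof}

The next argument is the mutation method of \cite[Section~6]{FeiT23}. We
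give the details in the form needed here.

\begin{lemma}\label{lem:mutation}
Saturation of a finite-dimensional Jacobian algebra is preserved by
mutation.
\end{lemma}

\begin{proof}
Put $b_{ij}=\#\{i\to j\}-\#\{j\to i\}$. Let $M$ and $N$ be decorated
representations of weight $\delta$ and coweight $\cd$, respectively, and
let $M',N'$ be their mutations at $k$. Hom is taken between the underlying
modules. Set $t=\hom(M,S_k)$ and $s=\hom(S_k,N)$, and define $t',s'$ in the
same way from $M',N'$.

By \cite[Lemma~5.2 and Section~10]{DWZ10} and their duals, we have
$t'=t-\delta_k$ and $s'=s-\cd_k$. The weight of $M'$ and the coweight of
$N'$ are given by $\delta'_k=-\delta_k$, $\cd'_k=-\cd_k$, and
\begin{equation}\label{eq:mutation}
 \delta'_j=\delta_j+[b_{kj}]_+t-[b_{jk}]_+t',\qquad
 \cd'_j=\cd_j+[b_{jk}]_+s-[b_{kj}]_+s'\qquad(j\neq k).
\end{equation}
Moreover, \cite[Proposition~6.1]{DWZ10} gives
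\[
 \hom(M',N')-t's'=\hom(M,N)-ts.
\]

Let $M,N$ come from a general point of $\PHom(\delta)\times\IHom(\cd)$.
Then $t=[\delta_k]_+$ and $s=[\cd_k]_+$. With these values,
\eqref{eq:mutation} defines positively homogeneous bijections
$\delta\mapsto\delta'$ and $\cd\mapsto\cd'$. Their inverses are given by
the same rules for the mutated quiver.

We have $\hom(M',N')\geq\hom(\delta',\cd')$. Indeed, the presentations of
$M'$ and $N'$ lie in spaces obtained from $\PHom(\delta')$ and
$\IHom(\cd')$ by adding a common summand to source and target. This summand
splits off a general element, so semicontinuity applies. Consequently,
\[
 \hom(\delta',\cd')-[\delta'_k]_+[\cd'_k]_+
 \leq\hom(\delta,\cd)-[\delta_k]_+[\cd_k]_+.
\]
Mutation is an involution, so equality holds. Each correction term is
homogeneous of degree one in each argument, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
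The initial Jacobian algebras are stably smooth by
Corollary~\ref{cor:tensor}(c) and Theorem~\ref{thm:triangle}. So is that of
the triangular extension, by Lemma~\ref{lem:triangular}. It is saturated by
Theorem~\ref{thm:criterion}. The Jacobian algebra of a restriction has the
form $J/JeJ$, so Lemmas~\ref{lem:restriction} and \ref{lem:mutation} carry
saturation through the remaining operations. Lemma~\ref{lem:homogeneous}
gives the pairing identity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:grassmannian}]
The mutable quiver of the rectangles seed of $\op{Gr}(k,n)$ is the triangle
product of linearly oriented quivers of types $A_{n-k-1}$ and $A_{k-1}$.
The mutable quiver attached to $\mathscr C_\ell$ in \cite{HL10} is
mutation-equivalent to $Q\boxtimes\Delta$, where $Q$ is an orientation of
the Dynkin diagram and $\Delta$ has type $A_\ell$. The potentials are
nondegenerate \cite{BIRS11,Kel13}, so their mutations realize the quivers
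of all seeds.

The face labels of a reduced plabic graph for a positroid extend to a
maximal weakly separated collection, and its plabic tiling is the part of
the larger tiling enclosed by the necklace \cite{OPS15}. Its mutable quiver
is therefore a full subquiver of a Grassmannian quiver. We now apply
Theorem~\ref{thm:main}.
\end{proof}

\subsection{Tropical Auslander--Reiten translation}
Let $J$ be the Jacobian algebra of any Jacobi-finite quiver with potential
without loops or two-cycles, and put $B=(b_{ij})$. We use row vectors. The
tropicalizations of the Auslander--Reiten substitution and of its inverse
are the maps
\[
 \mathcal D(\delta)=-\delta-\bigl(f_{I_j}(\delta)\bigr)_jB,\qquad
 \widehat{\mathcal D}(\delta)
 =-\delta-\bigl(\check f_{P_j}(-\delta)\bigr)_jB
\]
of \cite[Section~4.2]{Fei26}. Write $\dv(\delta)$ and $\dv(\cd)$ for the
dimension vectors of a general cokernel and a general kernel. By
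\cite[Theorem~3.11]{FeiR25}, the rule
\begin{equation}\label{eq:principal}
 \delta\longmapsto\cd=\delta+\dv(\delta)B
\end{equation}
is a bijection of integer vectors, and it satisfies $\dv(\cd)=\dv(\delta)$.
The inverse translate of a general representation of weight $\delta$ has
weight $\tau^{-1}\delta=-\delta-\dv(\delta)B$.

\begin{proposition}\label{prop:AR}
The maps $\mathcal D$ and $\widehat{\mathcal D}$ are inverse integral
piecewise-linear homeomorphisms. If $J$ is saturated, then
$\mathcal D(\delta)=\tau^{-1}\delta$ for every integer vector $\delta$.
\end{proposition}

\begin{proof}
Note that $\dv(\delta)_j=\hom(\delta,I_j)$ and
$\dv(\cd)_j=\hom(P_j,\cd)$. Fix an integer vector $\delta$, and put
$\eta=\mathcal D(\delta)$. By \eqref{eq:asymptotic}, there is $m\geq1$ such
that
\[
 f_{I_j}(m\delta)=\hom(m\delta,I_j),\qquad
 \check f_{P_j}(-m\eta)=\hom(P_j,-m\eta)
\]
for all $j$. The first equalities show that \eqref{eq:principal} sends
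$m\delta$ to $-m\eta$. The second ones then give
$\check f_{P_j}(-m\eta)=\dv(m\delta)_j$. Hence
\[
 \widehat{\mathcal D}(m\eta)=-m\eta-\dv(m\delta)B=m\delta.
\]
By homogeneity and continuity,
$\widehat{\mathcal D}\circ\mathcal D=\mathrm{id}$. The dual argument gives
$\mathcal D\circ\widehat{\mathcal D}=\mathrm{id}$. If $J$ is saturated,
then \eqref{eq:pairing}, applied to the coweight of $I_j$, gives
$f_{I_j}(\delta)=\dv(\delta)_j$.
\end{proof}

The homeomorphism hypothesis in \cite[Section~4.2]{Fei26} is thus always
satisfied. For the algebras of Theorem~\ref{thm:main}, the two pairings
considered there coincide:
\[
 f_{\gamma B}(\delta)-\delta(\gamma)=\hom(\delta,\gamma B)-\delta(\gamma).
\]
By Proposition~\ref{prop:AR}, their invariance laws coincide as well.

\subsection{The first obstruction in general}\label{subsec:quadratic}
By Theorem~\ref{thm:criterion}, the full conjecture would follow from
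stable smoothness of all finite-dimensional Jacobian algebras. We can prove
the second-order part of this assertion.

\begin{proposition}\label{prop:quadratic}
Let $J$ be any finite-dimensional Jacobian algebra. There is a dense open
subset of the smooth locus of $\rep_\alpha(J)$ such that, for every $L$ in
this subset and every $m$, all tangent vectors at $L^{\oplus m}$ extend to
$\kk[t]/(t^3)$-valued points.
\end{proposition}

\begin{proof}
We take the open subset on which the dimension vectors of the modules
$\rad^jL$ are locally constant. There these submodules form subbundles. Let
$\mathfrak n$ be the linear space of quiver representations that send
$\rad^jL$ into $\rad^{j+1}L$ for all $j$. Trivializing the subbundles near
$L$, we see that every tangent vector at $L$ is the sum of a vector in
$\mathfrak n$ and a vector tangent to the orbit. By \eqref{eq:tangent}, the
same holds at $x=L^{\oplus m}$, with $\mathfrak n\otimes\Mat_m(\kk)$ in
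place of $\mathfrak n$.

Since $x$ is nilpotent, the trace of the potential is a formal function $w$
at $x$ on the space of quiver representations. Its critical scheme is the
formal neighbourhood of $x$ in $\rep_{m\alpha}(J)$. The tangent space $T$
is the kernel of the Hessian $D^2w$. A vector $v\in T$ extends to second
order precisely when $D^3w(v,v,-)$ lies in the image of the Hessian, that
is, when it vanishes on $T$.

Let $\xi\in\op{Lie}\GL_{m\alpha}$. Differentiating the invariance identity
$Dw_y(\xi y)=0$ twice at $y=x$, we get
\[
 D^3w(v,v',\xi x)=-D^2w(v,\xi v')-D^2w(v',\xi v)=0\qquad(v,v'\in T).
\]
It is therefore enough to evaluate $D^3w$ on
$\mathfrak n\otimes\Mat_m(\kk)$. This linear space contains $x$, and $w$
vanishes on it because all cycles act nilpotently. Thus $D^3w$ vanishes on
$T$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:quadratic} excludes quadratic equations such as
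$[X_1,X_2]=0$. The mechanism of Section~\ref{subsec:exterior} therefore
cannot occur for a Jacobian algebra. Equations of higher order, such as
$[X_1,[X_1,X_2]]=0$, are not excluded by this argument. We do not know
whether they can occur.
\end{remark}

\end{document}
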